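\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\midd}{\operatorname{mid}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Limits of higher $q,t$-Catalan numbers]
{An elementary proof of the limit theorem for modified higher
$q,t$-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Li and Loehr showed that the combinatorial and algebraic versions of
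the modified higher $q,t$-Catalan numbers all converge to the generating
function for integer partitions. We give a short, self-contained proof that
uses no Hilbert schemes, Macdonald polynomials or shuffle theorems. On the
algebraic side we exhibit a basis in the stable range, made of products of
divided differences. On the combinatorial side we replace the involution of
Loehr and Warrington by an inclusion--exclusion over cycles.
\end{abstract}
\maketitle

\section{Introduction}
The higher $q,t$-Catalan numbers originate in the work of Garsia and Haiman
\cite{GH} on Macdonald polynomials and diagonal harmonics. They can be
defined by counting partitions or lattice paths, or by counting the minimal
generators of a power of an ideal. Lee, Li and Loehr \cite{LLL} proved that,
when the powers of $q$ are reversed and $n$ tends to infinity, all of these
versions have the same limit. Our purpose is to prove their theorem from
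first principles. The earlier work that bears on it is of three kinds.

$\bullet$ \emph{The combinatorial limit.} In \cite{LLL} this is deduced from
an equidistribution theorem of Loehr and Warrington \cite{LW}, which is
proved by constructing an involution on Eulerian tours. Mazin \cite{Ma}
simplified one step of that proof, and Vidalis \cite{V} extended the method.

$\bullet$ \emph{The algebraic limit.} The case $m=1$ is contained in work of
N.~Bergeron and Chen \cite{BC} and of Lee and Li \cite{LL}. For general $m$,
an upper bound is derived in \cite{LLL} from the theory of staircase forms in
\cite{LL0,LL}. It is then shown to be sharp by means of Haiman's theorem
\cite{H01,H02} identifying the algebraic version with the rational function
of \cite{GH}. If Haiman's theorem is granted, the limit can also be read off
from the one-row term of that rational function.

$\bullet$ \emph{Equality of the versions.} Together with Haiman's theorem,
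the results of Garsia and Haglund \cite{GHag} for $m=1$ and of Mellit
\cite{Me} for all $m$ show that the versions are equal, so that any one limit
implies the others. For $m=1$ there are now elementary proofs of the formula
of Garsia and Haglund \cite{BHLY} and of the $q,t$-symmetry \cite{Haw}; these
do not concern the ideal.

None of these results is assumed here. We quote only two textbook facts:
MacMahon's interpretation of the $t$-binomial coefficients, and Artin's
spanning set for the polynomial ring over the symmetric polynomials.

We first recall the three versions that occur in the theorem. Throughout,
$m$ and $n$ are positive integers.

\medskip
\noindent(a) A partition $\lambda$ has size $|\lambda|$ and has
$\ell(\lambda)$ parts. Its diagram is drawn in the upper left corner of a
rectangle. The \emph{arm} $a$ and the \emph{leg} $l$ of a cell count the
cells of the diagram to its right and below it. Let $c_m(\lambda)$ be the
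number of cells with $ml\le a\le ml+m$, and let $\Par_n^{(m)}$ consist of the
partitions with $\lambda_i\le m(n-i)$ for $1\le i\le n$. The
\emph{partition version} is
\[ PC_n^{(m)}(q,t)=\sum_{\lambda\in\Par_n^{(m)}}
   q^{m\binom n2-|\lambda|}\,t^{c_m(\lambda)}. \]

\noindent(b) Let $\mathcal D_n^{(m)}$ be the set of \emph{$m$-Dyck paths},
that is, paths of unit north and east steps from $(0,0)$ to $(mn,n)$ that
stay weakly above the diagonal. The cells above such a path $\pi$ form a
partition $\lambda\in\Par_n^{(m)}$, and this is a bijection. The number of
full cells between $\pi$ and the diagonal is
$\area(\pi)=m\binom n2-|\lambda|$. The \emph{bounce path} of $\pi$ runs from
$(0,0)$ to $(mn,n)$ in rounds $k=0,1,2,\dots$. In round $k$ it goes north, by
a distance $v_k\geq0$, to the beginning of an east step of $\pi$. It then
goes east by $v_k+v_{k-1}+\dots+v_{k-m+1}$, where terms with negative index
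are zero. With $b_m(\pi)=\sum_k kv_k$, the \emph{Dyck path version} is
\[ DC_n^{(m)}(q,t)=\sum_{\pi\in\mathcal D_n^{(m)}}
   q^{b_m(\pi)}t^{\area(\pi)}. \]

\noindent(c) Let $R=\C[x_1,y_1,\dots,x_n,y_n]$, bigraded by $x$-degree and
$y$-degree, and let $\m$ be the ideal generated by the variables. Let $I$ be
the ideal generated by the polynomials that are alternating under
permutations of the pairs $(x_i,y_i)$. Put $M^{(m)}=I^m/\m I^m$ and
$M=M^{(1)}$. The \emph{algebraic version} is
\[ AC_n^{(m)}(q,t)=\sum_{d_1,d_2\ge0}q^{d_1}t^{d_2}\dim M^{(m)}_{d_1,d_2}. \]

The following is the main theorem of \cite{LLL} (Theorem 1.1 there). Both
orders of the variables in $DC_n^{(m)}$ occur in that paper, so we include
both.

\begin{thm}\label{mainthm}
Fix $m\geq1$. As $n\to\infty$, each of
\begin{gather*}
q^{m\binom n2}PC_n^{(m)}(q^{-1},t),\qquad
q^{m\binom n2}DC_n^{(m)}(q^{-1},t),\\
q^{m\binom n2}DC_n^{(m)}(t,q^{-1}),\qquad
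q^{m\binom n2}AC_n^{(m)}(q^{-1},t)
\end{gather*}
converges coefficientwise to
\[ \prod_{i=1}^\infty(1-tq^i)^{-1}=\sum_\mu q^{|\mu|}t^{\ell(\mu)}, \]
where $\mu$ runs over all partitions. More precisely, all four are
polynomials in $q$ and $t$, and in each of them the coefficient of $q^s$ is
$\sum_{\mu\vdash s}t^{\ell(\mu)}$ whenever $n\ge2s$.
\end{thm}

The word, symmetric function, rational function and geometric versions then
have the same limit, by the known identities collected in \cite[\S7]{LLL}.

The algebraic part of Theorem \ref{mainthm} comes from an explicit basis.
Write $M^{(m)}(s,d)$ for the component of $M^{(m)}$ of bidegree
$(m\binom n2-s,\,d)$, and $\cP(s,d)$ for the set of partitions of $s$ into
exactly $d$ parts. Let
\[ V=\prod_{i<j}(x_j-x_i),\qquad
\delta_J=\sum_{i\in J}\frac{y_i}{\prod_{j\in J\setminus\{i\}}(x_i-x_j)}
\quad\text{for }J\subseteq\{1,\dots,n\}. \]
Thus $\delta_J$ is Newton's divided difference. For $\mu\in\cP(s,d)$, a
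\emph{$\mu$-family} is a list $\bJ=(J_1,\dots,J_d)$ of disjoint subsets of
$\{1,\dots,n\}$ with $|J_k|=\mu_k+1$. One exists exactly when $s+d\le n$. We
put $\delta_\bJ=\delta_{J_1}\cdots\delta_{J_d}$.

\begin{thm}\label{thm:basis}
Suppose $0\le d\le s$ and $s+d\le n$. Choose any $\mu$-family $\bJ(\mu)$ for
each $\mu\in\cP(s,d)$. Then the elements $V^m\delta_{\bJ(\mu)}$ lie in $I^m$,
and their classes form a basis of $M^{(m)}(s,d)$.
\end{thm}

The resulting dimension formula contains \cite[Corollary 4.5]{LLL}, where
$n>2s+2$ is assumed. We do not reprove \cite[Theorem 1.3]{LLL}, a separate
result on a different range of bidegrees that plays no part in the limit.

Section 2 treats the combinatorial limits. Section 3 sets up the algebra and
shows that the proposed basis is independent. Section 4 shows that it spans,
which completes both theorems. The appendix (\S5) proves the form of Loehr's
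comparison of Dyck paths with partitions that is used in \S2.

\section{Limits of the Combinatorial Versions}
For real $\theta>0$, let $h_\theta^+(\lambda)$ and $h_\theta^-(\lambda)$
count the cells of $\lambda$ that satisfy
\[ \frac a{l+1}\le\theta<\frac{a+1}l
\qquad\text{and}\qquad
\frac a{l+1}<\theta\le\frac{a+1}l, \]
respectively, where $(a+1)/0=\infty$. Note that $c_m=h_m^+$. We first give a
short proof of the following theorem of Loehr and Warrington \cite{LW}, and
then deduce the limits.

\begin{thm}\label{thm:LW}
For all $\theta>0$ and $s\geq0$,
\[ \sum_{\lambda\vdash s}t^{h_\theta^+(\lambda)}
  =\sum_{\lambda\vdash s}t^{h_\theta^-(\lambda)}
  =\sum_{\lambda\vdash s}t^{\ell(\lambda)}. \]
\end{thm}

The plan of varying $\theta$, the graph $G(\lambda)$ below, and the statement
of Lemma \ref{lem:mid} are from \cite{LW}; see \cite{Ma} for another proof of
that lemma. Our contribution is to replace the involution of \cite{LW} by two
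expansions over cycles, which Lemma \ref{lem:pairing} matches term by term.

\subsection{Notation}\label{ss:walks}
Fix positive integers $\alpha,\beta,K$, and put $\theta=\alpha/\beta$,
$\kappa=\alpha+\beta$ and $L=K\kappa$. A partition $\lambda$ with at most
$K\beta$ rows and $K\alpha$ columns is the region above a lattice path from
$(0,0)$ to $(K\alpha,K\beta)$. Start this path at \emph{level} $u_0=0$. Let a
north step $\sN$ raise the level by $\alpha$ and an east step $\sE$ lower it
by $\beta$. Step $i$ then goes from $u_{i-1}$ to $u_i$, and $u_L=0$.

Let $G(\lambda)$ be the directed multigraph with edges $u_{i-1}\to u_i$,
where parallel edges are not distinguished from each other. The partitions in
the rectangle with a given graph $G$ correspond to the \emph{tours} of $G$,
by which we mean the walks from $0$ to $0$ that use every edge as often as it
occurs in $G$.

Cells of $\lambda$ correspond to pairs $i<j$ such that step $i$ is $\sE$ and
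step $j$ is $\sN$. Between these two steps lie $a$ east steps and $l$ north
steps, so
\[ w:=u_j-u_i=\alpha(l+1)-\beta a. \]
The cell is counted by $h^+_\theta$ when $0\le w<\kappa$, and by $h^-_\theta$
when $0<w\le\kappa$. Hence
\begin{equation}\label{eq:split}
h_\theta^+=\midd+c^+,\qquad h_\theta^-=\midd+c^-,
\end{equation}
where
\begin{itemize}
\item $\midd$ counts the cells with $0<w<\kappa$;
\item $c^+$ counts those with $w=0$, whose two steps end at the same level;
\item $c^-$ counts those with $w=\kappa$, whose two steps start at the same
level.
\end{itemize}

\subsection{Equidistribution}

\begin{lem}\label{lem:mid}
The graph $G(\lambda)$ determines $|\lambda|$ and $\midd(\lambda)$.
\end{lem}
\begin{proof}
Adding a cell changes $\sN\sE$ to $\sE\sN$ and lowers one level by $\kappa$.
So $|\lambda|$ is determined by $\sum_iu_i$.

For a north step and an east step, in either order, let $w$ be the final
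level of the north step minus that of the east step. Call the pair
\emph{close} if $0<w<\kappa$. Then $\midd$ counts the close pairs in which
$\sE$ comes first. Let $\midd'$ count the others. The graph determines
$\midd+\midd'$, so it suffices to show that it determines $\midd-\midd'$.

Let $f(w)=1$ if $w>0$ and $\kappa\nmid w$, and $f(w)=0$ otherwise. Then
$f(w)-f(w-\kappa)$ is the indicator of $0<w<\kappa$. For $i<j$, consider
\[ f(u_j-u_i)-f(u_{j-1}-u_{i-1}). \]
This is $0$ if steps $i$ and $j$ have the same direction. It is
$f(w)-f(w-\kappa)$ if they are $\sE,\sN$, and $f(-w)-f(\kappa-w)$ if they are
$\sN,\sE$. The sum over $1\le i<j\le L$ is therefore $\midd-\midd'$. The same
sum telescopes to $\sum_{i=1}^{L-1}\bigl(f(-u_i)-f(u_i)\bigr)$, which depends
only on the graph.
\end{proof}

A \emph{balanced graph} is a finite multiset of north edges $u\to u+\alpha$
and east edges $u\to u-\beta$ in which every integer has equal indegree and
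outdegree. Every $G(\lambda)$ is balanced.

\begin{lem}\label{lem:pairing}
For balanced graphs $C$ and $G$, the following two numbers are equal.

{\rm(i)} The number of pairs of a north edge of $C$ and an east edge of $G$
that start at the same vertex.

{\rm(ii)} The number of pairs of an east edge of $C$ and a north edge of $G$
that end at the same vertex.
\end{lem}
\begin{proof}
For a balanced graph $H$, let $N_H(z)$ and $E_H(z)$ be the sums of $z^u$ over
the starting vertices $u$ of its north and east edges. Balance says that
$N_H+E_H=z^\alpha N_H+z^{-\beta}E_H$. Thus $N_H=\rho E_H$, where
$\rho(z)=(z^{-\beta}-1)/(1-z^\alpha)$ does not depend on $H$. Since
$\rho(1/z)=z^\kappa\rho(z)$, we get
\[ N_C(z)\,E_G(1/z)=z^{-\beta}E_C(z)\cdot z^{-\alpha}N_G(1/z). \]
The constant terms of the two sides are (i) and (ii).
\end{proof}

We denote this common number by $\langle C,G\rangle$.

\begin{lem}\label{lem:wall}
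The statistics $c^+$ and $c^-$ have the same distribution on the tours of
$G=G(\lambda)$.
\end{lem}
\begin{proof}
An \emph{inversion} of a word is an $\sE$ together with a later $\sN$. Put
$[k]!=\prod_{i=1}^k(1-t^i)/(1-t)$. By MacMahon's formula, the words with $j$
letters $\sE$ and $k$ letters $\sN$, counted by inversions, have generating
function $[j+k]!/([j]!\,[k]!)$. For a balanced graph $H$, put
\[ \Pi(H)=\prod_{\text{vertices }u}[\text{outdegree of }u]!\Big/
   \prod_{\text{distinct edges }e}[\text{multiplicity of }e]!. \]
Then $\Pi(H)$ counts, by total number of inversions, the ways to arrange the
edges leaving each vertex into a word. By balance, it also counts the ways to
arrange the edges entering each vertex.

A tour of $G$ is determined by its \emph{departure words} $W_u$, which list
the edges leaving $u$ in order of use. Their total number of inversions is
$c^-$. We use the criterion behind the BEST theorem \cite{AB}:

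\smallskip
\noindent$(*)$\quad A system of words $(W_u)$ comes from a tour if and only
if the last letters of the words $W_u$ with $u\ne0$, viewed as edges, contain
no cycle.

\smallskip
Indeed, in a tour the last edge leaving $u\neq0$ leads to a vertex whose last
visit is later, so there is no cycle. Conversely, start at $0$ and always
leave the current vertex by its first unused letter. By balance, this walk
can halt only at $0$, and then the unused edges form a balanced graph that
avoids $0$. If a vertex lies on this graph, its last letter is unused and
leads to another such vertex. So if any edge is unused, the last letters
contain a cycle avoiding $0$. This proves $(*)$.

The cycles formed by last letters are vertex-disjoint. Hence
inclusion--exclusion gives
\begin{equation}\label{eq:cycles}
\sum_{\text{tours}}t^{c^-}
=\sum_C(-1)^{\#C}\,t^{\langle C,G\rangle}\,\Pi(G-C),
\end{equation}
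where $C$ runs over the sets of vertex-disjoint directed cycles of $G$
avoiding $0$, and $\#C$ is the number of cycles. To see the weight, suppose
that the edges of $C$ are prescribed as last letters. Deleting them leaves an
arbitrary system of words for $G-C$. A deleted $\sE$ was in no inversion, and
a deleted $\sN$ formed an inversion with every east edge of $G$ leaving the
same vertex. So the number of lost inversions is Lemma \ref{lem:pairing}(i).

Now describe a tour by the words listing the edges that \emph{enter} each
vertex. Their total number of inversions is $c^+$. By $(*)$ for the reversed
graph, the condition is that the \emph{first} letters at the nonzero vertices
contain no cycle. A first letter $\sN$ is in no inversion, and a first letter
$\sE$ forms an inversion with every north edge of $G$ entering the same
vertex. So the number of lost inversions is Lemma \ref{lem:pairing}(ii), and
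$\sum t^{c^+}$ is also given by the right side of \eqref{eq:cycles}.
\end{proof}

The expansion \eqref{eq:cycles} is a weighted form of the BEST and
matrix-tree theorems, and cancelling cycles in this way is a standard device
(compare \cite{Z}).

\begin{proof}[Proof of Theorem \ref{thm:LW}]
We may assume $s\geq1$. For rational $\theta$, take $K\ge s$ and group the
partitions of $s$ by their graphs. By \eqref{eq:split} and Lemmas
\ref{lem:mid} and \ref{lem:wall}, the first two sums are equal.

As a function of $\theta>0$, the first sum is a right-continuous step
function with finitely many possible jumps, all at rational points. Its limit
from the left at $\theta$ is the second sum. Hence it has no jumps, and both
sums are constant. For $\theta<1/s$, a cell is counted by $h_\theta^+$
exactly when its arm is $0$, so $h_\theta^+(\lambda)=\ell(\lambda)$.
\end{proof}

\subsection{The limits}

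\begin{prop}\label{prop:comb}
The first three expressions in Theorem \ref{mainthm} are polynomials, and in
each of them the coefficient of $q^s$ is
$\sum_{\lambda\vdash s}t^{\ell(\lambda)}$ for $s<n$.
\end{prop}
\begin{proof}
By the definitions and Proposition \ref{prop:zeta}, the three expressions are
the sums over $\lambda\in\Par_n^{(m)}$ of
\[ q^{|\lambda|}t^{h_m^+(\lambda)},\qquad
   q^{|\lambda|}t^{h_m^-(\lambda)},\qquad
   q^{|\lambda|}t^{b_m(\pi)}, \]
where $\pi$ is the path bounding $\lambda$. If $|\lambda|=s<n$, then
$\lambda_i+i\le s+1\le n$ for each nonzero part, so $\lambda\in\Par_n^{(m)}$.
Theorem \ref{thm:LW} now settles the first two cases. For the third we argue
as in \cite[Proposition 2.3]{LLL}. We have
$v_0=n-\ell(\lambda)\ge\lambda_1$, so the bounce path clears $\lambda$ in its
first round and then rises to height $n$. Hence $b_m(\pi)=\ell(\lambda)$.
\end{proof}

\section{Notation and Background for $AC_n^{(m)}$}
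\subsection{Notation}
\begin{itemize}
\item For $g_1,\dots,g_n\in R[X,Y]$, put
\[ \Delta(g_1,\dots,g_n)=\det\bigl[g_j(x_i,y_i)\bigr]_{1\le i,j\le n}. \]
We call the $g_j$ the \emph{columns}. The determinants whose columns are
monomials in $X,Y$ span the alternating polynomials, so their classes span
$M$. We write $\equiv$ for equality in $M$.

\item By multilinearity over $R$, every $\Delta(g_1,\dots,g_n)$ lies in $I$,
and its class in $M$ depends on the columns only modulo $\m R[X,Y]$.

\item If $g$ is a nonconstant monomial in $X,Y$, then
\begin{equation}\label{eq:power}
\sum_{j=1}^n\Delta(g_1,\dots,gg_j,\dots,g_n)
=\Bigl(\sum_{i=1}^ng(x_i,y_i)\Bigr)\Delta(g_1,\dots,g_n)\equiv0,
\end{equation}
as one sees by comparing the terms belonging to each permutation.

\item For $J\subseteq\{1,\dots,n\}$, let $\Delta_J$ and $V_J$ be the
analogues of $\Delta$ and $V$ in the variables indexed by $J$. If
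$|J|=j+1\geq2$, expansion along the last column gives
\begin{equation}\label{eq:delta}
\Delta_J(1,X,\dots,X^{j-1},Y)=V_J\,\delta_J.
\end{equation}
In particular, $\delta_J$ has bidegree $(-j,1)$.
\end{itemize}

\subsection{Properties of $M^{(m)}$}
We prove a vanishing criterion, and then show that the elements in Theorem
\ref{thm:basis} belong to $I^m$ and are independent. The criterion and
relation \eqref{eq:power} go back to Lee and Li \cite{LL0,LL}, and the
determinants in Lemma \ref{lem:member} are a variant of their minimal
staircase forms.

\begin{lem}\label{lem:stair}
Let $g_1,\dots,g_n$ be monomials in $X,Y$, listed by weakly increasing
degree, with $\Delta(g_1,\dots,g_n)\not\equiv0$. Then $\deg g_j\le j-1$ for
all $j$. Consequently, $M^{(m)}(s,d)=0$ unless $0\le d\le s$.
\end{lem}
\begin{proof}
Suppose $\deg g_j\ge j$. Each of $g_j,\dots,g_n$ is a product of at least $j$
factors equal to $X$ or $Y$. For $i=1,\dots,j$, replace the $i$th factor by
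$X-x_i$ or $Y-y_i$ accordingly. This does not change the class in $M$. The
new matrix has $n-j+1$ columns that vanish in the first $j$ rows, so its
determinant is zero, a contradiction.

Thus $M$ vanishes in total degrees above $\binom n2$. Since $M^{(m)}$ is
spanned by products of $m$ classes from $M$, it vanishes in total degrees
above $m\binom n2$. This gives the last assertion.
\end{proof}

\begin{lem}\label{lem:member}
If $\bJ$ is a $\mu$-family, then $V\delta_\bJ\in I$.
\end{lem}
\begin{proof}
Let $J_{d+1}$ be the complement of $J_1\cup\dots\cup J_d$, and let $P_k$ be
the product of $X-x_i$ over $i\in J_1\cup\dots\cup J_{k-1}$. For each
$k\le d$, take the group of columns
\[ P_k,\ P_kX,\ \dots,\ P_kX^{\mu_k-1},\ P_kY. \]
As a last group, take $P_{d+1}X^a$ for $0\le a<|J_{d+1}|$. The $k$th group
vanishes in the rows indexed by $J_1,\dots,J_{k-1}$, so the matrix is block
triangular after reordering its rows. By \eqref{eq:delta}, the $k$th diagonal
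block has determinant $\delta_{J_k}V_{J_k}\prod_{i\in J_k}P_k(x_i)$, with
$\delta_{J_k}$ omitted for $k=d+1$. The product of these determinants is
$\pm V\delta_\bJ$.
\end{proof}

\begin{exmp}
For $n=4$ and $P=(X-x_1)(X-x_2)$, the lemma gives
\[ V\delta_{\{1,2\}}\delta_{\{3,4\}}=\Delta(1,Y,P,PY)
   \equiv\Delta(1,Y,X^2,X^2Y). \]
\end{exmp}

\begin{lem}\label{lem:indep}
In the setting of Theorem \ref{thm:basis}, the elements
$V^m\delta_{\bJ(\mu)}$ define linearly independent classes in $M^{(m)}(s,d)$.
\end{lem}
\begin{proof}
These elements lie in $I^m$ by Lemma \ref{lem:member}, and they have the
stated bidegree. Take new variables $\xi_1,\dots,\xi_n$ and substitute
\[ y_i=\xi_1x_i+\xi_2x_i^2+\dots+\xi_nx_i^n\qquad(1\le i\le n). \]
An alternating polynomial becomes alternating in $\bx=(x_1,\dots,x_n)$, hence
divisible by $V$. So for $f\in I^m$, the quotient $f/V^m$ becomes a
polynomial in $\bx$ and the $\xi_k$. Let $\varphi(f)$ be its value at
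$\bx=0$. The linear map $\varphi$ kills $\m I^m$, since every $x_i$ and $y_i$
becomes a polynomial that vanishes at $\bx=0$.

If $|J|=j+1$, then by \eqref{eq:delta} the substitution turns $\delta_J$ into
\[ \sum_k\xi_k\,\Delta_J(1,X,\dots,X^{j-1},X^k)/V_J. \]
The coefficient of $\xi_k$ is $0$ for $k<j$, is $1$ for $k=j$, and is a
homogeneous polynomial of positive degree for $k>j$. Therefore
$\varphi(V^m\delta_{\bJ(\mu)})=\xi_{\mu_1}\cdots\xi_{\mu_d}$, and these
monomials are distinct.
\end{proof}

The substitution is suggested by a standard chart on the Hilbert scheme
\cite{H98}. For $m=1$, setting $\xi_1=1$ in $\varphi$ recovers, up to sign
and notation, the map $\varphi$ of \cite{LL}.

\section{Limit of the Algebraic Version}
It remains to bound the dimension from above. For $m=1$ we use
\eqref{eq:power} to spread the factors $Y$ over distinct columns. For general
$m$ we choose bases for the $m$ factors whose divided differences involve
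disjoint sets of variables.

\begin{lem}\label{lem:span}
If $0\le d\le s$ and $s+d\le n$, then $\dim M(s,d)\le|\cP(s,d)|$.
\end{lem}
\begin{proof}
Consider the determinants with monomial columns and bidegree
$(\binom n2-s,d)$. Define the \emph{width} of such a determinant to be the
number $r\le d$ of its columns that are divisible by $Y$.

First we claim that a determinant of width $r$ is congruent to a linear
combination of determinants
\begin{equation}\label{eq:normal}
D=\Delta(1,X,\dots,X^{n-r-1},g_1,\dots,g_r),
\end{equation}
where each $g_i$ is a monomial divisible by $Y$. Put the columns divisible by
$Y$ last. The determinant is then the antisymmetrization of a monomial
$\bx^a\by^b$ with $b_1=\dots=b_{n-r}=0$. By Artin \cite[\S II.G]{A}, the
monomials $\bx^{a'}$ with $a'_i\le i-1$ for all $i$ span $\C[\bx]$ as a module
over the symmetric polynomials. Expand $\bx^a$ in this way. The symmetric
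coefficients can be taken outside the antisymmetrization, and only their
constant terms contribute in $M$. The antisymmetrization of $\bx^{a'}\by^b$
is zero unless $a'_1,\dots,a'_{n-r}$ are distinct, and this forces $a'_i=i-1$
for $i\le n-r$. The claim follows.

Next suppose that $r<d$ and $D\not\equiv0$. Some column is divisible by
$Y^2$, so we may assume $g_r=Yg$ with $Y\mid g$. The columns $g_1,\dots,g_r$
have total degree
\[ (n-1)+\dots+(n-r)-s+d. \]
Let $i<r$. By Lemma \ref{lem:stair}, the $r-2$ of these columns other than
$g_i$ and $g_r$ have total degree at most $(n-1)+\dots+(n-r+2)$. Hence
\[ \deg(gg_i)=\deg g_i+\deg g_r-1\ \ge\ 2n-2r-s+d\ >\ 2n-s-d\ \ge\ n. \]
Now apply \eqref{eq:power} to $g$ and the columns
\[ 1,\ X,\ \dots,\ X^{n-r-1},\ g_1,\ \dots,\ g_{r-1},\ Y. \]
Multiplying the last column by $g$ gives $D$. Multiplying some $g_i$ gives a
column of degree at least $n$, and so zero in $M$ by Lemma \ref{lem:stair}.
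Multiplying a power of $X$ gives a determinant of width $r+1$. Thus $D$ is
congruent to a combination of determinants of larger width.

Repeating these two steps, we find that $M(s,d)$ is spanned by the
determinants \eqref{eq:normal} with $r=d$. Up to sign, the nonzero ones among
them have the form
\[ \Delta(1,X,\dots,X^{n-d-1},X^{a_1}Y,\dots,X^{a_d}Y),
   \qquad a_1<\dots<a_d\le n-2, \]
where the last inequality is again from Lemma \ref{lem:stair}. The numbers
$\mu_i=n-d-1+i-a_i$ are positive and weakly decreasing, and a comparison of
$x$-degrees shows that their sum is $s$. So this spanning set injects into
$\cP(s,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
For $m=1$, the theorem follows from Lemmas \ref{lem:indep} and
\ref{lem:span}. Note that it holds for every choice of the families.

For general $m$, the space $M^{(m)}(s,d)$ is spanned by the products
\[ M(s_1,d_1)\cdots M(s_m,d_m),\qquad
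   \textstyle\sum_i s_i=s,\quad\sum_i d_i=d. \]
By Lemma \ref{lem:stair} we may assume $0\le d_i\le s_i$. Since $s+d\le n$,
there are disjoint subsets $S_1,\dots,S_m$ of $\{1,\dots,n\}$ with
$|S_i|=s_i+d_i$. By the case $m=1$, the space $M(s_i,d_i)$ is spanned by
elements $V\delta_{\bJ_i}$ in which all the sets of $\bJ_i$ lie in $S_i$. The
sets of $\bJ_1,\dots,\bJ_m$ are then disjoint, so together they form a family
$\bJ$, and
\[ (V\delta_{\bJ_1})\cdots(V\delta_{\bJ_m})=V^{m-1}\cdot V\delta_\bJ. \]
Here $V\delta_\bJ\in I$ by Lemma \ref{lem:member}. Hence multiplication by
$V^{m-1}$ maps $M(s,d)$ onto $M^{(m)}(s,d)$, and
$\dim M^{(m)}(s,d)\le|\cP(s,d)|$. Lemma \ref{lem:indep} completes the proof.
\end{proof}

The idea of moving the nontrivial parts of the factors away from each other
is taken from \cite[\S4]{LLL}, where it is carried out with the Transfactor
Lemma. With divided differences it amounts to choosing the sets $S_i$.

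The next corollary, together with Proposition \ref{prop:comb}, proves Theorem
\ref{mainthm}.

\begin{cor}
The expression $q^{m\binom n2}AC_n^{(m)}(q^{-1},t)$ is a polynomial, and its
coefficient of $q^s$ is $\sum_{\mu\vdash s}t^{\ell(\mu)}$ for $n\ge2s$.
\end{cor}
\begin{proof}
The coefficient of $q^st^d$ is $\dim M^{(m)}(s,d)$. By Lemma \ref{lem:stair}
it is zero unless $0\le d\le s$. In that case $s+d\le2s\le n$, and Theorem
\ref{thm:basis} shows that it equals $|\cP(s,d)|$.
\end{proof}

\section{Appendix: Comparison of Dyck Paths and Partitions}
With $h_m^+$ in place of $h_m^-$, the identity below is known from Loehr
\cite[\S2.5]{L} and \cite[Lemma 6.3.3]{HHLRU}. We prove it with a variant of
Loehr's bijection, so that the paper is self-contained.

\begin{prop}\label{prop:zeta}
For all $m,n\geq1$,
\[ DC_n^{(m)}(q,t)=\sum_{\lambda\in\Par_n^{(m)}}
   q^{m\binom n2-|\lambda|}\,t^{h_m^-(\lambda)}. \]
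\end{prop}
\begin{proof}
Use the notation of \S\ref{ss:walks} with $\alpha=m$, $\beta=1$ and $K=n$.
The $m$-Dyck paths are the paths with nonnegative levels, and the area of
such a path is the sum of the starting levels of its north steps. Let $\pi$
be the path bounding $\lambda$, and let its departure word $W_u$ have $N_u$
letters $\sN$ and $E_u$ letters $\sE$. Then
$m\binom n2-|\lambda|=\sum_u uN_u$.

Since $\pi$ descends one level at a time, the levels it visits form an
interval, and each nonempty $W_u$ with $u\ge1$ ends in $\sE$. The steps
crossing $[u-1,u]$ alternate $\sN,\sE,\dots,\sN,\sE$, so
$E_u=N_{u-1}+\dots+N_{u-m}$. A pair is close exactly when its north step
crosses the interval of its east step, so $\midd=\sum_u\binom{E_u}2$. This
sum also counts the pairs of north steps, each as many times as there are
unit intervals crossed by both. Thus
\begin{equation}\label{eq:mid}
\midd=\sum_u\Bigl(m\binom{N_u}2+N_uA_u\Bigr),\qquad
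A_u=\sum_{k<u}N_k\max(m-u+k,0).
\end{equation}

In the path
\[ \omega=\sN^{N_0}\,(\sE^{E_1}\sN^{N_1})\,(\sE^{E_2}\sN^{N_2})\cdots, \]
the run $\sN^{N_u}$ starts at level $A_u\ge0$. So $\omega$ is an $m$-Dyck
path, and its area is $\midd$ by \eqref{eq:mid}.

Let $\zeta(\pi)$ be the concatenation of the reversals of $W_0,W_1,\dots$. It
arises from $\omega$ by rearranging each block $\sE^{E_u}\sN^{N_u}$, and this
adds one cell of area for each inversion of $W_u$. Hence $\zeta(\pi)$ is an
$m$-Dyck path of area $\midd+c^-=h_m^-(\lambda)$. Each nonempty rearranged
block with $u\geq1$ begins with $\sE$, and $E_{u+1}=N_u+\dots+N_{u-m+1}$. By
induction on the rounds, the bounce path of $\zeta(\pi)$ is therefore
$\omega$, with $v_u=N_u$. In particular,
$b_m(\zeta(\pi))=m\binom n2-|\lambda|$.

Finally, the bounce path cuts $\zeta(\pi)$ back into the words $W_u$, which
determine $\pi$. So $\zeta$ is injective, and hence permutes the finite set
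$\mathcal D_n^{(m)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
T.~van Aardenne-Ehrenfest, N.~G.~de Bruijn,
{\em Circuits and trees in oriented linear graphs},
Simon Stevin \textbf{28} (1951), 203--217.

\bibitem{A}
E.~Artin, {\em Galois Theory}, 2nd ed.,
Notre Dame Mathematical Lectures 2, 1944.

\bibitem{BHLY}
J.~Baek, B.-H.~Hwang, J.~La, H.~Yang,
{\em An elementary proof of the Garsia--Haiman formula for the
$(q,t)$-Catalan polynomial}, arXiv:2612.06061.

\bibitem{BC}
N.~Bergeron, Z.~Chen,
{\em Bases for diagonally alternating harmonic polynomials of low degree},
J. Combin. Theory Ser. A \textbf{118} (2011), 37--57.

\bibitem{GHag}
A.~Garsia, J.~Haglund,
{\em A proof of the $q,t$-Catalan positivity conjecture},
Discrete Math. \textbf{256} (2002), 677--717.

\bibitem{GH}
A.~Garsia, M.~Haiman,
{\em A remarkable $q,t$-Catalan sequence and $q$-Lagrange inversion},
J. Algebraic Combin. \textbf{5} (1996), 191--244.

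\bibitem{HHLRU}
J.~Haglund, M.~Haiman, N.~Loehr, J.~Remmel, A.~Ulyanov,
{\em A combinatorial formula for the character of the diagonal coinvariants},
Duke Math. J. \textbf{126} (2005), 195--232.

\bibitem{H98}
M.~Haiman, {\em $t,q$-Catalan numbers and the Hilbert scheme},
Discrete Math. \textbf{193} (1998), 201--224.

\bibitem{H01}
M.~Haiman,
{\em Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{H02}
M.~Haiman,
{\em Vanishing theorems and character formulas for the Hilbert scheme of
points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{Haw}
G.~Hawkes,
{\em A combinatorial proof of area and dinv symmetry on Dyck paths},
arXiv:2611.40274.

\bibitem{LL0}
K.~Lee, L.~Li,
{\em Notes on a minimal set of generators for the radical ideal defining the
diagonal locus of $(\C^2)^n$}, arXiv:0901.1176.

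\bibitem{LL}
K.~Lee, L.~Li,
{\em $q,t$-Catalan numbers and generators for the radical ideal defining the
diagonal locus of $(\C^2)^n$},
Electron. J. Combin. \textbf{18}(1) (2011), Paper 158.

\bibitem{LLL}
K.~Lee, L.~Li, N.~Loehr,
{\em Limits of modified higher $q,t$-Catalan numbers}, arXiv:1110.5850.

\bibitem{L}
N.~Loehr,
{\em Conjectured statistics for the higher $q,t$-Catalan sequences},
Electron. J. Combin. \textbf{12} (2005), Paper 9.

\bibitem{LW}
N.~Loehr, G.~Warrington,
{\em A continuous family of partition statistics equidistributed with
length}, J. Combin. Theory Ser. A \textbf{116} (2009), 379--403.

\bibitem{Ma}
M.~Mazin,
{\em A bijective proof of Loehr--Warrington's formulas for the statistics
$\mathrm{ctot}_{q/p}$ and $\mathrm{mid}_{q/p}$}, arXiv:1301.7452.

\bibitem{Me}
A.~Mellit, {\em Toric braids and $(m,n)$-parking functions},
Duke Math. J. \textbf{170} (2021), 4123--4169.

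\bibitem{V}
E.~Vidalis, {\em A combinatorial proof of Buryak--Feigin--Nakajima},
Electron. J. Combin. \textbf{30}(3) (2023), Paper 3.28.

\bibitem{Z}
D.~Zeilberger, {\em A combinatorial approach to matrix algebra},
Discrete Math. \textbf{56} (1985), 61--72.

\end{thebibliography}
\end{document}
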